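# The endpoint theorem for the strong spherical maximal operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong spherical maximal operator on $\mathbb R^n$ is known to be bounded on $L^p$ exactly when $p>p_n=(n+1)/(n-1)$. We determine all of its Lorentz space bounds at $p_n$. For $n\ge3$ it maps $L^{p_n,1}$ into $L^{p_n}$, and neither Lorentz index can be improved. For $n=2$ even the restricted weak type estimate fails.

## 1. Introduction

Let $\sigma$ be normalized surface measure on $S^{n-1}$. Products and quotients of vectors are taken coordinatewise. The strong spherical maximal operator is
$$M_{\rm st}f(x)=\sup_{r\in(0,\infty)^n}\Big|\int f(x+r\omega)\,d\sigma(\omega)\Big|.$$
Put $p_n=(n+1)/(n-1)$.

**Known results.** For $n\ge3$, J. Lee, S. Lee and S. Oh [9] proved $L^p$ boundedness for $p>2p_n$. Hickman and Zahl [7] improved this to $p>2$ and showed that boundedness fails for $p\le p_n$. The sharp range $p>p_n$ for $n\ge4$ is due to Chen [5] and, independently, to J. B. Lee, S. Lee and J. Oh [10]. The latter paper also treats $\ell^r$ spheres and local $L^p\to L^q$ bounds, always with $p>p_n$. For $n=2$ the sharp range $p>3$ follows from work of Chen, Guo and Yang [6] and of Pramanik, Yang and Zahl [11]; see also [4].

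To my knowledge, no positive result for $M_{\rm st}$ at $p=p_n$ was known in any dimension. We settle this endpoint.

**Theorem 1.1.** *Let $n\ge2$ and $0<q_1,q_2\le\infty$. The inequality*
$$\|M_{\rm st}f\|_{L^{p_n,q_2}}\le C\|f\|_{L^{p_n,q_1}},\qquad f\in C_c(\mathbb R^n),\tag{1.1}$$
*holds if and only if $n\ge3$, $q_1\le1$ and $q_2\ge p_n$. In particular,*
$$\|M_{\rm st}f\|_{L^{p_n}}\le C_n\|f\|_{L^{p_n,1}}\qquad(n\ge3).\tag{1.2}$$

Interpolating (1.2) with the trivial $L^\infty$ bound recovers the main theorems of [5] and [7].

The conclusion (1.2) is stronger than what is true for Stein's one-parameter operator at its own critical exponent $n/(n-1)$. That operator is of restricted weak type for $n\ge3$ by Bourgain [2], but it does not map the indicator of a ball into $L^{n/(n-1)}$. When its critical exponent is $2$, restricted weak type fails [12]. In contrast, (1.2) includes $p_3=2$.

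**Method.** For $n\ge4$ and radii in $[1,2]^n$, restricted weak type follows from the estimates of [5] or [10] by Bourgain's interpolation argument. That argument does not reach unrestricted radii, or $n=3$, or the target $L^{p_n}$. We use two new ingredients.

1. An inverse theorem (Proposition 4.1): Chen's $L^2$ estimate can be nearly sharp only for functions that have a large average on a Knapp plate.
2. A packing estimate (Lemma 5.2), which allows all frequencies and all $n$ dilation parameters to be summed without logarithmic loss.

The slicing and the kernel bound in Section 2 are from [5]; slicing was used earlier in [7]. A dyadic decomposition near the coordinate hyperplanes appears in [10]. Section 4 uses a broad–narrow inequality of Bourgain–Guth type [3]. Lemma 3.1 plays the role that Marstrand's three circle lemma plays in [8]. The examples adapt ideas from [7] and [12].

**Notation and tools.** Constants $C,c>0$ and implicit constants depend only on $n$, on fixed cutoffs and on fixed exponents. We write $e(t)=e^{2\pi it}$ and $\mathbf 1=(1,\dots,1)$. The strong maximal operator over axis-parallel boxes is $M_{\rm rec}$; it is bounded on $L^p$ for $p>1$.

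We use standard Littlewood–Paley and interpolation theory. We also use basic semialgebraic geometry [1]: the Tarski–Seidenberg theorem, semialgebraic choice, generic smoothness and dimension theory. Finally we quote one lemma.

**Lemma 1.2** ([5, Lemma 1.4]). *Let $H\in C^1_c([-2,2]^n)$ and $H_r=(r_1\cdots r_n)^{-1}H(\cdot/r)$. If $\|\sup_{r\in[1,2]^n}|H_r*f|\|_2\le A\|f\|_2$ for all $f$, then for every integer $N\ge3$,*
$$\Big\|\sup_{r\in(0,\infty)^n}|H_r*f|\Big\|_2\lesssim\big(N^{n/2}A+2^{-N}\|H\|_{C^1}\big)\|f\|_2 .$$

## 2. Decomposition and the basic $L^2$ estimate

In Sections 2–5 we assume $n\ge3$ and put
$$d=n-1,\qquad \gamma=(n-3)/4.$$

Fix $0\le\psi\in C_c^\infty((1/2,2))$ with $\sum_{l\in\mathbb Z}\psi(2^lt)=1$ for $t>0$. For $m\in\mathbb N_0^n$ put
$$\chi_m(u)=\prod_i\psi(2^{m_i}u_i),\qquad |m|=\max_i m_i,\qquad\Lambda=2^{|m|}.$$
Define $M_m$ like $M_{\rm st}$, with $\chi_m\,d\sigma$ in place of $d\sigma$. By reflection symmetry and summation in $m$, (1.2) follows from the next statement.

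**Proposition 2.1.** $\|M_mf\|_{p_n}\lesssim\Lambda^{-c}\|f\|_{L^{p_n,1}}$.

Fix $m$. We have $M_m=0$ unless $\min_i m_i\le C$. After permuting coordinates we therefore assume $m_n\le C$.

Let $\beta_0\in C_c^\infty((-2,2))$ be real, even and equal to $1$ on $[-1,1]$. Put $\beta(\tau)=\beta_0(\tau)-\beta_0(2\tau)$ and $F_{x,r}(y)=|(y-x)/r|^2-1$. For $j\ge1$ define
$$\kappa^j_{x,r}(y)=\frac{\chi_m((y-x)/r)}{r_1\cdots r_n}\,2^j\check\beta\big(2^jF_{x,r}(y)\big),\qquad T^j_rf(x)=\int\kappa^j_{x,r}f .$$
For $j=0$ use $\beta_0$ instead of $\beta$. The sum in $j$ telescopes, so the coarea formula gives, for $f\in C_c$,
$$\int f(x+r\omega)\chi_m(\omega)\,d\sigma(\omega)=\frac{2}{|S^{n-1}|}\sum_{j\ge0}T^j_rf(x).\tag{2.1}$$

**The local setting.** Until the end of Section 4, fix $\lambda=2^j\ge2$ and a Borel function $r:\mathbb R^n\to[1,2]^n$. Write $F_x=F_{x,r(x)}$, $\kappa_x=\kappa^j_{x,r(x)}$ and $Tf(x)=\int\kappa_xf$. All bounds are uniform in $r(\cdot)$. The letter $Q$ denotes an axis-parallel unit cube.

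The real function $\kappa_x$ is supported in a box $B_x$, on which
$$y_i-x_i,\ \partial_iF_x(y)\in2^{-m_i}[\tfrac12,4],\qquad|\kappa_x|\lesssim\lambda(1+\lambda|F_x|)^{-2}.\tag{2.2}$$

Write $y=(u,y_n)$ with $u\in\mathbb R^d$. Then $r_n(x)^2F_x(y)=(y_n-x_n)^2+P_x(u)$, where
$$P_x(u)=\sum_{i\le d}A_i(x)(u_i-x_i)^2-r_n(x)^2,\qquad A_i=r_n^2/r_i^2\in[\tfrac14,4].$$
Suppose $x_n=z_n$. Fourier inversion and integration in $y_n$ give, for bounded $b$,
$$\int b(u)\kappa_x\kappa_z\,dy=\iint q_x(\tfrac\tau\lambda)\,q_z(\tfrac{\tau'}\lambda)\,\Gamma(\tau-\tau')\int e(\tau P_x-\tau'P_z)\,a_xa_zb\,du\,d\tau\,d\tau'.\tag{2.3}$$
Here $q_x(t)=r_n\beta(r_n^2t)$ and $a_x(u)=\prod_{i\le d}r_i^{-1}\psi(2^{m_i}(u_i-x_i)/r_i)$, with $r=r(x)$, and
$$\Gamma(\eta)=\int e(\eta t^2)\,\psi\Big(\frac{2^{m_n}t}{r_n(x)}\Big)\psi\Big(\frac{2^{m_n}t}{r_n(z)}\Big)dt=O_N\big((1+4^{-m_n}|\eta|)^{-N}\big).$$

**Lemma 2.2** (cf. [5]). *Let $x_n=z_n$ and $b(u)=\prod b_i(u_i)$, where each $b_i$ has supremum and total variation $O(1)$. Then*
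$$\Big|\int b\,\kappa_x\kappa_z\Big|\lesssim\lambda\prod_{i\le d}(1+\lambda|x_i-z_i|)^{-1/2}\,1_{\{|x_i-z_i|\le2^{2-m_i}\}}.$$
*The same bound holds, with an extra factor $\Lambda^2$, when any other coordinate plays the role of the $n$th.*

*Proof.* The $u$ integral in (2.3) is a product of one-dimensional integrals. The $i$th phase has an affine derivative whose modulus at $u_i=z_i$ is $\gtrsim\lambda|x_i-z_i|$. Hence either its second derivative is $\gtrsim\lambda|x_i-z_i|$ in modulus, or its first derivative is so throughout $|u_i-z_i|\le4$. Van der Corput's lemma gives the factor $(1+\lambda|x_i-z_i|)^{-1/2}$ in both cases.

The $\tau,\tau'$ integrals contribute $O(4^{m_n}\lambda)$. This is the only place where $m_n\le C$ is used. The support restriction follows from (2.2). ∎

As a function of $(x_i-z_i)_{i\le d}$, the bound in Lemma 2.2 has $L^{3/2}$ norm $O(\Lambda^{-1/6}\lambda^{-2\gamma})$. Apply Young's inequality and $TT^*$ on each hyperplane $x_n=h$, and integrate in $h$. This gives
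$$\|Tf\|_{L^3(Q)}\lesssim\Lambda^{-1/12}\lambda^{-\gamma}\|f\|_2.\tag{2.4}$$

## 3. Rigidity of tangent paraboloids

Consider polynomials $P(u)=\sum_{i\le d}(A_iu_i^2+B_iu_i)+B_0$. Call $A\in\mathbb R^d$ the *quadratic part* of $P$. Set
$$N_2=(d+1)2^d,\qquad N_1=(2d+1)N_2+1.$$
For $\delta\ge0$, a *$\delta$-configuration* consists of such polynomials $P_a$ ($1\le a\le N_1$) and $P'_b$ ($1\le b\le N_2$), together with points $u_{ab}\in\mathbb R^d$ satisfying
$$|(P_a-P'_b)(u_{ab})|\le\delta^2,\qquad|\nabla(P_a-P'_b)(u_{ab})|\le\delta\qquad\text{for all }a,b.$$
Its *diameter* is the diameter of $\{u_{ab}\}$. Let $\mathbf A=(A_a,A'_b)_{a,b}\in\mathbb R^{d(N_1+N_2)}$ list the quadratic parts.

**Lemma 3.1.** *There is a nonzero polynomial $\Pi$, depending only on $d$, such that every $\delta$-configuration with $|\mathbf A|_\infty\le4$ and diameter $D$ satisfies $|\Pi(\mathbf A)|\,D\le\delta$.*

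*Proof.* We first show that for almost every $\mathbf A$, all $0$-configurations have diameter $0$. Say that two polynomials are *tangent at $u$* if their values and gradients agree at $u$.

*Step 1: for almost every $\mathbf A$, some $P_a$ has at most $2^d$ points of tangency.* Fix $\mathbf P'=(P_b')$. Let $\mathcal A(\mathbf P')$ be the set of $A\in\mathbb R^d$ with the following two properties:

- $A_i\ne A'_{b,i}$ for all $b,i$;
- some $P$ with quadratic part $A$ is tangent to every $P'_b$, with more than $2^d$ distinct points of tangency in total.

This set is semialgebraic. We claim that its dimension is at most $d-1$.

Otherwise, on some open set of $A$, we can choose $P=P_A$ to be a $C^1$ function of $A$. The point of tangency $u_b(A)$ is the unique critical point of $P_A-P'_b$, so it is also $C^1$. Differentiating $(P_A-P_b')(u_b(A))=0$ gives $(\partial_{A_i}P_A)(u_b)=0$.

Thus all the $u_b$ solve a system $u_i^2=\ell_i(u)$, $1\le i\le d$, with $\ell_i$ affine. On the solution set, every polynomial agrees with a linear combination of the $2^d$ square-free monomials. So there are at most $2^d$ solutions. This contradiction proves the claim.

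Consequently the set of $(\mathbf P',A_1,\dots,A_{N_1})$ with all $A_a\in\mathcal A(\mathbf P')$ has dimension at most $(2d+1)N_2+(d-1)N_1<dN_1$. Its projection to $(A_1,\dots,A_{N_1})$ is a null set, which proves Step 1.

*Step 2: all points of tangency coincide.* Since $N_2>d2^d$, some $P_a$ is tangent to $d+1$ of the $P_b'$ at one point. Translate this point to $0$ and subtract a common affine function from all the polynomials. These $d+1$ polynomials $P_b'$ then have no affine part.

If $P=\sum(A_iu_i^2+B_iu_i)+B_0$ is any one of $P_1,\dots,P_{N_1}$, tangency gives
$$B_0-\sum_i\frac{B_i^2}{4(A_i-A'_{b,i})}=0$$
for these $d+1$ values of $b$. For almost every $\mathbf A$, every such linear system in $(B_0,B_1^2,\dots,B_d^2)$ is nonsingular. Hence no $P_a$ has an affine part. The same argument with the roles reversed shows that no $P_b'$ has one. So all $u_{ab}=0$.

*Step 3: the quantitative bound.* Let $\delta_*(\mathbf A)$ be the infimum of $1$ and of all $\delta$ for which there is a $\delta$-configuration of diameter $1$ with quadratic parts $\mathbf A$. This function is semialgebraic. The scaling $P\mapsto D^{-2}P(D\,\cdot)$ preserves quadratic parts. Therefore $\delta_*(\mathbf A)D\le\delta$ for every $\delta$-configuration of diameter $D$.

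Suppose $\delta_*(\mathbf A)=0$. Take configurations of diameter $1$ with $\delta\to0$, normalized so that $u_{11}=0$ and $P_1$ has no affine part. The conditions with $a=1$ bound the coefficients of every $P_b'$. The conditions with $b=1$ then bound those of every $P_a$. A subsequence converges to a $0$-configuration of diameter $1$.

By Steps 1 and 2, the semialgebraic set $\{\delta_*=0\}$ is therefore null. So it lies in the zero set of a nonzero polynomial $\Pi'$.

The graph of $\delta_*$ lies in the zero set of a polynomial $\sum_{l\ge l_0}\Pi_l(\mathbf A)t^l$ with $\Pi_{l_0}\not\equiv0$. Where $\delta_*>0$ and $|\mathbf A|_\infty\le4$, division by $\delta_*^{l_0}$ gives $|\Pi_{l_0}|\lesssim\delta_*$. Take $\Pi$ to be a small multiple of $\Pi'\Pi_{l_0}$. ∎

## 4. The inverse theorem

We return to the local setting. A *$\lambda$-plate* is a rectangular box with $d$ sides of length $2\lambda^{-1/2}$ and one side of length $2\lambda^{-1}$. We require the short side to be parallel to a unit vector $\omega$ with $\omega_i\ge(8n\Lambda)^{-1}$ for all $i$. Put
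$$\|f\|_*=\sup_{\pi}\frac1{|\pi|}\int_\pi|f|,$$
where the supremum is over all $\lambda$-plates.

**Proposition 4.1.** *There is $C_0=C_0(n)$ such that for all $K\ge\Lambda$,*
$$\|Tf\|_{L^2(Q)}\lesssim K^{-1}\lambda^{-\gamma}\|f\|_2+K^{C_0}\lambda^{-d/2}\|f\|_*.$$

### 4.1. Preliminary reductions

If $S\subset\mathbb R^d$ is a cube of side $\lambda^{-1/2}$, then
$$\int_{S\times\mathbb R}|\kappa_xf|\lesssim\lambda^{-d/2}\|f\|_*.\tag{4.1}$$
To see this, fix $l\in\mathbb Z$ and consider $\{y\in B_x\cap(S\times\mathbb R):l\le\lambda F_x(y)<l+1\}$. Since $\partial_nF_x\sim1$ on $B_x$, this set has diameter $O(\lambda^{-1/2})$. By Taylor's formula and (2.2), it is covered by $O(1)$ plates normal to $\nabla F_x$ at one of its points. Summing in $l$ with the bound (2.2) proves (4.1).

In particular $|Tf|\lesssim\|f\|_*$. Let $\epsilon_0=\epsilon_0(n)>0$ be a small constant, and take $C_0\ge d/(2\epsilon_0)$. The proposition is then trivial unless
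$$\Lambda\le K\le\lambda^{\epsilon_0}\quad\text{and $\lambda$ is large}.$$
We assume this from now on.

Put $\rho=\lambda^{-1/(40n)}$. Cover $Q+[0,4]^n$ by $O(\rho^{-n})$ grid cubes $\theta$ of side $\rho$, and put $f_\theta=f1_\theta$. Write $\theta\not\sim\tilde\theta$ if the closures of the two cubes are disjoint. Comparing each term $Tf_\theta(x)$ with the largest one gives, on $Q$,
$$|Tf|\lesssim\max_\theta|Tf_\theta|+\rho^{-n}\max_{\theta\not\sim\tilde\theta}|Tf_\theta\,Tf_{\tilde\theta}|^{1/2}.\tag{4.2}$$

### 4.2. Separated cubes

We claim that for $\theta\not\sim\tilde\theta$,
$$\|Tf_\theta\,Tf_{\tilde\theta}\|_{L^2(Q)}^2\lesssim\Lambda^4\lambda^{-4\gamma-1/5}(\log\lambda)^d\,\|f_\theta\|_2^2\|f_{\tilde\theta}\|_2^2.\tag{4.3}$$

The cubes are $\rho$-separated in some coordinate $i$. Choose cutoffs $0\le\zeta,\tilde\zeta\le1$ that depend only on $y_i$, are smooth at scale $\rho$, equal $1$ on $\theta$ and $\tilde\theta$ respectively, and have $\rho/2$-separated supports. Define $\mathbf T:L^2(\mathbb R^{2n})\to L^2(Q)$ by
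$$\mathbf TG(x)=\iint(\zeta\kappa_x)(y)\,(\tilde\zeta\kappa_x)(\tilde y)\,G(y,\tilde y)\,dy\,d\tilde y .$$
Then $\mathbf T(f_\theta\otimes f_{\tilde\theta})=Tf_\theta\,Tf_{\tilde\theta}$.

On a slice $\{x_i=h\}\cap Q$, absorb the cutoffs into $G$. Lemma 2.2 and Schur's test bound the squared operator norm on the slice by
$$C\Lambda^4\lambda^2(\lambda^{-1}\log\lambda)^d=C\Lambda^4\lambda^{-4\gamma}(\log\lambda)^d.$$
On a slab where $x_i$ ranges over an interval of length $\lambda^{-1/5}$, we gain a further factor $\lambda^{-1/5}$. So (4.3) follows once we show that non-adjacent slabs are almost orthogonal. That is, we must show that the kernel
$$\int\zeta^2\kappa_x\kappa_z\cdot\int\tilde\zeta^2\kappa_x\kappa_z$$
of $\mathbf T\mathbf T^*$ is $O_N(\lambda^{-N})$ when $|x_i-z_i|\ge\lambda^{-1/5}$.

Each factor is $\lambda^2$ times an integral in $(y,\tau,\tau')$ with phase $\lambda(\tau F_x(y)-\tau'F_z(y))$, where $|\tau|,|\tau'|\in[\frac12,2]$. Put $\mu=\lambda^{-1/4}$. Each derivative of the amplitude costs $O(\mu^{-1})$.

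Suppose the full gradient of $\tau F_x-\tau'F_z$ has length at least $\mu$ on the support of one of the two amplitudes. Then each integration by parts gains $(\lambda\mu^2)^{-1}=\lambda^{-1/2}$, and we are done.

Otherwise there are points $y,\tilde y\in B_x$ with $|y_i-\tilde y_i|\ge\rho/2$, and numbers $t,\tilde t=O(1)$, such that $F_x$ and $F_z$ are $O(\mu)$ at both points and
$$\nabla(F_x-tF_z)(y)=O(\mu),\qquad\nabla(F_x-\tilde tF_z)(\tilde y)=O(\mu).$$
Put $v=\tilde y-y$. The exact Taylor expansions at $y$ and at $\tilde y$ give
$$|v/r(x)|^2-t|v/r(z)|^2=O(\mu),\qquad|v/r(x)|^2-\tilde t|v/r(z)|^2=O(\mu).$$
Hence $|t-\tilde t|\lesssim\mu\rho^{-2}$.

The function $\partial_i(F_x-tF_z)$ is affine and depends only on the $i$th coordinate. It is $O(\mu\rho^{-2})$ at both $y_i$ and $\tilde y_i$, and so it is $O(\mu\rho^{-3})$ at $z_i$. Its value at $z_i$ is $2(z_i-x_i)/r_i(x)^2$. Thus $|x_i-z_i|\lesssim\lambda^{-9/40}$, which is less than $\lambda^{-1/5}$ for large $\lambda$. This proves (4.3).

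Summing (4.3) over all pairs, the last term of (4.2) has $L^4(Q)$ norm, and hence $L^2(Q)$ norm, at most
$$C\Lambda\lambda^{-\gamma-1/40}(\log\lambda)^{d/4}\|f\|_2\lesssim K^{-1}\lambda^{-\gamma}\|f\|_2.\tag{4.4}$$

### 4.3. One cube: choosing a cap on each ellipsoid

Fix $\theta$, and let $\bar u\in\mathbb R^d$ be the projection of its centre. Fix a slice $Q\cap\{x_n=h\}$, equipped with $d$-dimensional measure. By (2.2), on this slice $Tf_\theta$ vanishes outside
$$Y=\{x\in Q:\ x_n=h,\ \bar u_i-x_i\ge(4\Lambda)^{-1}\text{ for all }i\le d\}.$$

Let $\mathcal G=\{u\in\lambda^{-1/2}\mathbb Z^d:|u-\bar u|_\infty\le3\rho\}$. For $x,z\in Y$ and $u\in\mathcal G$ put
$$\mathfrak d(x,z;u)=1+\lambda|(P_x-P_z)(u)|+\lambda^{1/2}|\nabla(P_x-P_z)(u)|.$$
Set $R=K^{4d+2}$ and $L=K^{C_1}$, where $C_1$ is chosen below. Say that $x$ and $z$ *touch at* $u$ if $\mathfrak d(x,z;u)\le R$. Say that $u$ and $u'$ are *far apart* if $|u-u'|\ge L\lambda^{-1/2}$.

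**Lemma 4.2.** *If $C_1$ is large enough and then $\epsilon_0$ is small enough, there is a measurable map $x\mapsto u(x)\in\mathcal G$ such that*
$$\mathcal B=\{(x,z)\in Y^2:\ x\text{ and }z\text{ touch at a point far from }u(x)\}$$
*has measure $O(K^{-8d-4})$.*

*Proof.* For each $x$ choose $u(x)$ in the finite set $\mathcal G$ to minimize the measure of the fibre $\mathcal B_x$. Let $\mathcal E$ be the set of $(x,z,z')\in Y^3$ such that $x$ touches $z$ and $z'$ at two points that are far apart.

If $x$ touches $z'$ at some point $u'$, then by minimality the set of $z$ with $(x,z,z')\in\mathcal E$ has measure at least $|\mathcal B_x|$. This applies to every $z'\in\mathcal B_x$. Since $|Y|\le1$,
$$|\mathcal E|\ge\int_Y|\mathcal B_x|^2dx\ge|\mathcal B|^2.$$

Let $\mathcal C$ be the set of tuples $(x^0,\dots,x^{N_1},z^1,\dots,z^{N_2})$ with $(x^a,z^{2b-1},z^{2b})\in\mathcal E$ for all $0\le a\le N_1$ and $1\le b\le N_2/2$. Two applications of Hölder's inequality give
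$$|\mathcal C|\ge|\mathcal E|^{(N_1+1)N_2/2}.$$

We now bound $|\mathcal C|$ from above. A tuple in $\mathcal C$, with $x^0$ omitted, yields an $R\lambda^{-1/2}$-configuration of diameter at least $L\lambda^{-1/2}$. By Lemma 3.1 its quadratic parts satisfy $|\Pi(\mathbf A)|\le R/L$.

Fix $x^0$ and put $\xi=\frac12\nabla P_{x^0}(\bar u)$. If $x$ and $z$ touch, then $|\nabla P_x(\bar u)-\nabla P_z(\bar u)|\lesssim\rho+R\lambda^{-1/2}\lesssim\rho$. Every member $x$ of the tuple is joined to $x^0$ by at most two such steps. Hence $A_i(x)(\bar u_i-x_i)=\xi_i+O(\rho)$, that is,
$$A_i(x)=\tilde A_i(x)+O(\Lambda\rho),\qquad\tilde A_i(x):=\frac{\xi_i}{\bar u_i-x_i}.$$
In particular $\tilde A_i(x)\in[\frac18,8]$, and $|\Pi(\tilde{\mathbf A})|\lesssim R/L+\Lambda\rho$.

Where it takes values in $[\frac18,8]^d$, the map $x\mapsto\tilde A(x)$ is injective with Jacobian $\gtrsim1$. On a bounded set, the sublevel set $\{|\Pi|\le\eta\}$ has measure $O(\eta^c)$. Integrating in $x^0$, we obtain $|\mathcal C|\lesssim(R/L+\Lambda\rho)^c$.

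Therefore $|\mathcal B|\lesssim(K^{4d+2-C_1}+K\rho)^{c'}$ with $c'=c'(n)>0$. Take $C_1$ large, and then $\epsilon_0$ so small that $\rho\le K^{-C_1}$. ∎

### 4.4. One cube: removing the cap

Let $\Phi$ be a tensor product of smooth bumps on $\mathbb R^d$, with $0\le\Phi\le1$, equal to $1$ on $[-1,1]^d$ and supported in $[-2,2]^d$. For $x\in Y$ put
$$b_x(u)=\Phi\Big(\frac{u-\bar u}\rho\Big)\Big[1-\Phi\Big(\frac{u-u(x)}{2L\lambda^{-1/2}}\Big)\Big],\qquad T'f(x)=\int b_x\kappa_xf.$$
By (4.1),
$$|Tf_\theta-T'f_\theta|\le CL^d\lambda^{-d/2}\|f\|_*.\tag{4.5}$$
We claim that
$$\|T'\|_{L^2(\mathbb R^n)\to L^2(Y)}\lesssim K^{-1}\lambda^{-\gamma}.\tag{4.6}$$
The kernel $\mathcal K(x,z)$ of $T'T'^*$ is given by (2.3) with $b=b_xb_z$.

*Pairs with $|x_i-z_i|\le K^{-4}$ for some $i\le d$.* The function $b$ is a signed sum of four products to which Lemma 2.2 applies. By Schur's test, these pairs contribute $O(K^{-2}\lambda^{-2\gamma})$ to $\|T'T'^*\|$.

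*The remaining pairs.* Insert in (2.3) a smooth partition of unity $\varphi(\lambda^{1/2}(u-u_0))$, $u_0\in\lambda^{-1/2}\mathbb Z^d$, with $\varphi$ supported in $[-1,1]^d$. Only points $u_0\in\mathcal G$ far from $u(x)$ contribute.

Substitute $u=u_0+\lambda^{-1/2}w$, $\tau=\lambda t$ and $\tau'=\tau-\eta$. The term indexed by $u_0$ becomes
$$\lambda^{-2\gamma}\int\Gamma(\eta)\iint e\big(t(E_0+E\cdot w)\big)\,\mathfrak a_\eta(t,w)\,dw\,dt\,d\eta,$$
where $E_0=\lambda(P_x-P_z)(u_0)$ and $E=\lambda^{1/2}\nabla(P_x-P_z)(u_0)$. The amplitude $\mathfrak a_\eta$ contains all the cutoffs and the factor
$$e\Big(\eta P_z(u)+t\sum_i(A_i(x)-A_i(z))w_i^2\Big).$$
It is supported where $|t|\sim1$ and $|w|\lesssim1$, and its $C^N$ norm is $O_N((1+|\eta|)^N)$. The phase is linear in the variables $(t,tw)$, and $\Gamma$ decays rapidly. Hence the term is
$$O\big(\lambda^{-2\gamma}\,\mathfrak d(x,z;u_0)^{-d-1}\big).$$

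The function $\partial_i(P_x-P_z)$ is affine in $u_i$ and has modulus at least $K^{-4}/2$ at $u_i=z_i$. So, within $|u_i-z_i|\le C$, it has modulus at most $\delta$ only on an interval of length $O(K^4\delta)$. It follows that
$$\#\{u_0\in\mathcal G:\mathfrak d(x,z;u_0)\le R'\}\lesssim(K^4R')^d\qquad(R'\ge1).$$
The sum of $\mathfrak d^{-d-1}$ over all $u_0$ is thus $O(K^{4d})$. The sum over the points at which $x$ and $z$ do not touch is $O(K^{4d}/R)=O(K^{-2})$. Consequently
$$|\mathcal K(x,z)|\lesssim\lambda^{-2\gamma}\big(K^{-2}+K^{4d}1_{\mathcal B}(x,z)\big).$$
By Lemma 4.2 this has Hilbert–Schmidt norm $O(K^{-2}\lambda^{-2\gamma})$. This proves (4.6).

Combine (4.5) and (4.6) and integrate in $h$:
$$\Big\|\big(|Tf_\theta|-CL^d\lambda^{-d/2}\|f\|_*\big)_+\Big\|_{L^2(Q)}^2\lesssim K^{-2}\lambda^{-2\gamma}\|f_\theta\|_2^2.$$
Summing over $\theta$ controls the first term of (4.2). Together with (4.4), this proves Proposition 4.1 with $C_0=\max(dC_1,d/(2\epsilon_0))$. ∎

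### 4.5. The dual form

**Corollary 4.3.** *There are $s_0\in(1,2)$ and $c_1>0$, depending only on $n$, with the following property. Let $X\subset\mathbb R^n$ have finite measure, let $|\phi|\le1_X$, and put $g=\lambda^{-1}\int\phi(x)\kappa_x\,dx$. Then for every measurable set $U$,*
$$\int_U|g|^{s_0}\lesssim\Lambda^{-c_1}\,\|1_U\|_*^{c_1}\,\lambda^{-(n+1)/2}|X|.$$

*Proof.* The contributions to $g$ from different unit cubes have boundedly overlapping supports. So we may assume $X\subset Q$. Note that $|g|\lesssim1$.

Put $V=\lambda^{-(n+1)/2}=\lambda^{-2-2\gamma}=\lambda^{-1-d/2}$. The dual of (2.4) gives
$$\|g\|_2^2\lesssim\Lambda^{-1/6}V|X|^{4/3}.\tag{4.7}$$
By Proposition 4.1 and (4.7),
$$\int_U|g|^2=\lambda^{-1}\int\phi\,T(\bar g1_U)\lesssim V\big(K^{-1}+K^{C_0}\|g1_U\|_*\big).$$
Choosing $K=\Lambda\max(1,\|g1_U\|_*^{-1/(C_0+1)})$ bounds this by $CV\Lambda^{C_0}\|g1_U\|_*^{1/(C_0+1)}$.

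Take a geometric mean of this bound and (4.7), with weight close to $1$ on (4.7). For some small $c_1\in(0,1)$ we obtain
$$\int_U|g|^2\lesssim\Lambda^{-c_1}\|g1_U\|_*^{2c_1}V|X|.$$
Apply this to $U_\eta=U\cap\{\eta/2<|g|\le\eta\}$, for which $\|g1_{U_\eta}\|_*\le\eta\|1_U\|_*$. Multiply by $\eta^{-c_1}$ and sum over dyadic $\eta\lesssim1$. The result follows with $s_0=2-c_1$. ∎

## 5. Summing all scales: proof of Proposition 2.1

### 5.1. The terms $j\le10|m|$

For $j=0$ we have $\sup_r|T_r^0f|\lesssim\Lambda^{-1}M_{\rm rec}f$.

Let $1\le j\le10|m|$. Summing (2.4) over unit cubes shows that $f\mapsto\sup_{r\in[1,2]^n}|T_r^jf|$ has $L^2$ norm $O(\Lambda^{-1/12}2^{-\gamma j})$. The kernel has $C^1$ norm $O(\Lambda^C)$. Lemma 1.2, with $N$ a large multiple of $1+|m|$, gives
$$\big\|\sup_r|T_r^jf|\big\|_2\lesssim\Lambda^{-1/13}2^{-\gamma j}\|f\|_2.$$
For $n=3$ this is an $L^{p_n}$ bound.

For $n\ge4$, interpolate with the $L^q$ bound given by $\sup_r|T^j_rf|\lesssim2^jM_{\rm rec}f$. If $1/p_n=(1-t)/q+t/2$, the resulting $L^{p_n}$ norm is $O_q(\Lambda^{-t/13}2^{j(1-t-\gamma t)})$. As $q\downarrow1$ we have $t\to4/(n+1)$ and $1-t-\gamma t\to0$. Since $2^j\le\Lambda^{10}$, a fixed $q$ close to $1$ gives the bound $O(\Lambda^{-c})$.

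Hence the terms $j\le10|m|$ in (2.1) together contribute $O(\Lambda^{-c}\|f\|_{p_n})$.

### 5.2. Reduction for the terms $j>10|m|$

By linearization and monotone convergence, it suffices to bound $\sum_j|T^j_{r(x)}f(x)|$ in $L^{p_n}$. Here $j$ runs over a finite set $J$ of integers larger than $10|m|$, and $r(\cdot)$ is a Borel function with finitely many values. The bound must be uniform in $J$ and $r(\cdot)$. Write $r(x)\in2^{k(x)}[1,2)^n$ with $k(x)\in\mathbb Z^n$.

Let $\Psi\in C_c^\infty((0,\infty))$ be real and equal to $1$ on $[\frac18,16]$. For $\ell\in\mathbb Z^n$ let $\Delta_\ell$ be the multiplier with symbol $\prod_i\Psi(2^{\ell_i+m_i}|\xi_i|)$. The multiparameter Littlewood–Paley inequality gives, uniformly in $m$,
$$\Big\|\sum_\ell\Delta_\ell h_\ell\Big\|_s\lesssim\Big\|\Big(\sum_\ell|h_\ell|^2\Big)^{1/2}\Big\|_s,\qquad1<s<\infty.\tag{5.1}$$

For $r\in2^k[1,2]^n$ and $j\in J$ we have
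$$|T_r^j(f-\Delta_{k-j\mathbf 1}f)|\lesssim2^{-j}M_{\rm rec}f.\tag{5.2}$$
To prove this, rescale to $k=0$. The symbol of $T^j_r$ is
$$\int\beta(2^{-j}\tau)e(-\tau)\prod_i\Big(\int\psi(2^{m_i}t)\,e(\tau t^2+r_i\xi_it)\,dt\Big)d\tau .$$
If $|\xi_i|\notin2^{j-m_i}[\frac18,16]$, the $i$th phase has derivative $\gtrsim2^{j-2m_i}+2^{-m_i}|\xi_i|$ in the variable $2^{m_i}t$. As $m_i<j/10$, that factor and its $\xi_i$ derivatives are $O_N((2^j+|\xi_i|)^{-N})$. So the symbol of the operator in (5.2), and each of its derivatives, is $O_N((2^j+|\xi|)^{-N})$. This gives (5.2). These errors sum to $O(\Lambda^{-10}M_{\rm rec}f)$.

Equip $\mathbb R^n\times J$ with the measure $\nu$ that equals $2^{-j(n+1)/2}dx$ on the $j$th copy of $\mathbb R^n$. Define
$$\mathcal Tf(x,j)=2^{jd/2}\,\big(T^j_{r(x)}\Delta_{k(x)-j\mathbf 1}f\big)(x).$$

**Proposition 5.1.** *Let $s_0<s<\infty$. If $X\subset\mathbb R^n\times J$ and $|\phi|\le1_X$, then $\|\mathcal T^*\phi\|_s\lesssim\Lambda^{-c}\nu(X)^{1/s}$, with $c=c(n,s)>0$.*

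Assume this for the moment. By duality, $\mathcal T$ is of weak type $(p,p)$ for $1<p<s_0'$, with norm $O(\Lambda^{-c})$. Since $1<p_n\le2<s_0'$, real interpolation gives
$$\|\mathcal Tf\|_{L^{p_n,1}(\nu)}\lesssim\Lambda^{-c}\|f\|_{L^{p_n,1}}.$$
A sum of distinct terms of a geometric progression is comparable to its largest term. Hence
$$\Big(\sum_j2^{-jd/2}1_X(x,j)\Big)^{p_n}\lesssim\sum_j2^{-j(n+1)/2}1_X(x,j).$$
Integrating in $x$ and using the layer cake formula, we see that $G\mapsto\sum_j2^{-jd/2}|G(\cdot,j)|$ maps $L^{p_n,1}(\nu)$ into $L^{p_n}(\mathbb R^n)$. Taking $G=\mathcal Tf$ proves Proposition 2.1.

It remains to prove Proposition 5.1.

### 5.3. Discarding negligible parts

For $\alpha=(j,k)$ put $X_\alpha=\{x:(x,j)\in X,\ k(x)=k\}$ and $\nu_\alpha=2^{-j(n+1)/2}|X_\alpha|$. There are finitely many relevant $\alpha$, and $\sum_\alpha\nu_\alpha=\nu(X)$. We have
$$\mathcal T^*\phi=\sum_{\alpha}\Delta_{k-j\mathbf 1}g_\alpha,\qquad g_\alpha=2^{-j}\int_{X_\alpha}\phi(x,j)\,\kappa^j_{x,r(x)}\,dx.$$

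An *$\alpha$-plate* is the image of a $2^j$-plate under $y\mapsto2^ky$. Let $\operatorname{dens}_\alpha(U)$ be the supremum of $|U\cap\pi|/|\pi|$ over all $\alpha$-plates $\pi$. Rescaling Corollary 4.3 gives
$$\int_U|g_\alpha|^{s_0}\lesssim\Lambda^{-c_1}\operatorname{dens}_\alpha(U)^{c_1}\,\nu_\alpha.\tag{5.3}$$

Define
$$w_\alpha(y)=2^{-(k_1+\dots+k_n)}\big|X_\alpha\cap(y+2^k[-5,5]^n)\big|,\qquad W_j=\sum_kw_{j,k}.$$
Then $|g_\alpha|\lesssim w_\alpha\lesssim1$. For fixed $j$ the sets $X_{j,k}$ are disjoint, and $\int W_jh\lesssim\sum_k\int_{X_{j,k}}M_{\rm rec}h$ for $h\ge0$. By duality,
$$\int W_j^N\lesssim_N\sum_k|X_{j,k}|\le2^{j(n+1)/2}\nu(X),\qquad1\le N<\infty.\tag{5.4}$$

Let $0<\epsilon\le1/16$; it will be chosen depending on $n$ and $s$. Put
$$E_\alpha=\{y:\ |g_\alpha(y)|>2^{-\epsilon j},\ W_j(y)\le2^{\epsilon j}\},\qquad G_\alpha=|g_\alpha|1_{E_\alpha}.$$
Then
$$\sum_k1_{E_{j,k}}\lesssim2^{2\epsilon j}.\tag{5.5}$$

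We first dispose of the functions $g_\alpha1_{E_\alpha^c}$. Let $q=\min(s,2)>s_0$ and $S_j=\sum_k|g_{j,k}|^{s_0}$. Pointwise,
$$\Big(\sum_k|g_{j,k}|^21_{E_{j,k}^c}\Big)^{s/2}\lesssim\big(2^{-\epsilon j(q-s_0)}S_j\big)^{s/q}+W_j^s1_{\{W_j>2^{\epsilon j}\}}.$$
By (5.4) with $N$ large, the last term has integral $O(2^{-j}\nu(X))$.

By (5.3), $\int S_j\lesssim\nu(X)$. Also $S_j\lesssim W_j$. Hölder's inequality and (5.4) with $N$ large therefore give $\int S_j^{s/q}\lesssim_\eta2^{\eta j}\nu(X)$ for every $\eta>0$.

So the left side has integral $O(2^{-cj}\nu(X))$. Apply (5.1) for each fixed $j$, and sum over $j>10|m|$. The total contribution to $\|\mathcal T^*\phi\|_s$ is $O(\Lambda^{-c}\nu(X)^{1/s})$.

For the functions $g_\alpha1_{E_\alpha}$, group the terms with the same $\ell=k-j\mathbf 1$ and apply (5.1). It remains to show that
$$\int\Big(\sum_\alpha G_\alpha\Big)^s\lesssim\Lambda^{-c}\nu(X).\tag{5.6}$$

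### 5.4. A packing estimate

Let $Z(\alpha)=(k-j\mathbf 1,\ k-\frac j2\mathbf 1)\in\mathbb R^{2n}$. Fix a total order $\preceq$ on the indices along which the sum of the coordinates of $Z$ is nondecreasing. The map $Z$ is linear and injective. Hence, if $\alpha'\preceq\alpha$, the largest coordinate of $Z(\alpha)-Z(\alpha')$ is at least $c|\alpha-\alpha'|$.

Put $\vartheta=(s-s_0)/(s-1)\in(0,1)$. For an integer $D\ge1$, and writing $\alpha'=(j',k')$, define
$$H_\alpha=\sum_{\alpha'\preceq\alpha}G_{\alpha'}^\vartheta,\qquad H_{\alpha,D}=\sum_{\substack{\alpha'\preceq\alpha\\|\alpha-\alpha'|\ge D,\ j'\ge D}}G_{\alpha'}^\vartheta.$$

**Lemma 5.2.** *There is $c_2=c_2(n,s)>0$, independent of $\epsilon$, such that $|\pi|^{-1}\int_\pi H_{\alpha,D}\lesssim\Lambda2^{-c_2D}$ for every $\alpha$-plate $\pi$.*

*Proof.* We begin with two bounds for averages over segments. Let $S$ be a segment such that $2^{-k'}S$ has length $l\le1$. Then
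$$\operatorname{avg}_S|g_{\alpha'}|\lesssim l^{-1}2^{-j'/2}\inf_Sw_{\alpha'}.\tag{5.7}$$
If $S$ is parallel to a coordinate axis, then also
$$\operatorname{avg}_S|g_{\alpha'}|\lesssim l^{-1}\Lambda2^{-j'}.\tag{5.8}$$

To see these, rescale to $k'=0$. Along a line parametrized by arclength, $F_x$ is a quadratic polynomial with leading coefficient at least $1/4$. So $(1+2^{j'}|F_x|)^{-2}$ has integral $O(2^{-j'/2})$ along the line. Along the part of an axis-parallel line inside $B_x$, the integral is $O(\Lambda2^{-j'})$ by (2.2). Finally, every $x$ that contributes to $g_{\alpha'}$ on $S$ lies in $y+[-5,5]^n$ for all $y\in S$. Integrating over $x\in X_{\alpha'}$ gives (5.7) and (5.8).

Now split the indices $\alpha'$ in $H_{\alpha,D}$ into $2n$ classes, according to which coordinate of $Z(\alpha)-Z(\alpha')$ is largest. Fix one class, and let $H$ be its contribution to $H_{\alpha,D}$. Let $\omega$ be the unit normal of $2^{-k}\pi$, and let $\mathbf e_i$ be the standard basis vectors. Define $\mathbf v$ as follows.

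- (a) If the class corresponds to the coordinate $k_i-j$, put $\mathbf v=2^{k_i-j}\mathbf e_i$.
- (b) If it corresponds to $k_i-j/2$, pick $i'\ne i$ and put $\mathbf v=2^{-j/2}\,2^k(\omega_{i'}\mathbf e_i-\omega_i\mathbf e_{i'})$. Then $|\mathbf v_i|\gtrsim\Lambda^{-1}2^{k_i-j/2}$.

In both cases $\pi-t\mathbf v$ lies in the concentric double of $\pi$ for $0\le t\le1$. Therefore
$$\frac1{|\pi|}\int_\pi H\le2^n\sup_y\int_0^1H(y+t\mathbf v)\,dt.$$
Fix $y$, and regard all functions as functions of $t\in[0,1)$. Put $l_{\alpha'}=|2^{-k'}\mathbf v|$.

*Terms with $l_{\alpha'}\le2^{-j'/4}$.* In case (a), (5.8) gives
$$\int_0^1|g_{\alpha'}|\lesssim\Lambda2^{-[(k_i-j)-(k_i'-j')]}.$$
In case (b), (5.7) gives
$$\int_0^1|g_{\alpha'}|\lesssim\Lambda2^{-[(k_i-j/2)-(k_i'-j'/2)]}.$$
By the choice of class, both bounds are $O(\Lambda2^{-c|\alpha-\alpha'|})$. Jensen's inequality gives $\int_0^1G_{\alpha'}^\vartheta\lesssim\Lambda2^{-c\vartheta|\alpha-\alpha'|}$. The sum over $|\alpha-\alpha'|\ge D$ is $O(\Lambda2^{-c\vartheta D/2})$.

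*Terms with $l_{\alpha'}>2^{-j'/4}$.* Fix $j'$. For each $k'$, partition $[0,1)$ into dyadic intervals $I$ of the largest length for which $|I|\,l_{\alpha'}\le1$. Then $|I|\,l_{\alpha'}\gtrsim2^{-j'/4}$. By (5.7) and Chebyshev's inequality,
$$\int_I1_{E_{\alpha'}}\lesssim2^{\epsilon j'-j'/4}\,|I|\inf_Iw_{\alpha'}.$$

Keep only the pairs $(k',I)$ for which $I$ meets $E_{\alpha'}$. The kept intervals containing a given $t$ are nested. The smallest of them contains a point at which $W_{j'}\le2^{\epsilon j'}$, and this point lies in all of them. Hence
$$\sum_{(k',I)\text{ kept}}1_I(t)\inf_Iw_{j',k'}\le2^{\epsilon j'}\qquad\text{for all }t.$$
Integrating in $t$, we get $\sum_{k'}\int_0^11_{E_{\alpha'}}\lesssim2^{2\epsilon j'-j'/4}\le2^{-j'/8}$. Since $G_{\alpha'}^\vartheta\lesssim1_{E_{\alpha'}}$, the sum over $j'\ge D$ contributes $O(2^{-D/8})$. ∎

### 5.5. Proof of (5.6)

The $H_\alpha$ are the successive partial sums of the $G_\alpha^\vartheta$. Hence, pointwise,
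$$\sum_\alpha G_\alpha^\vartheta(1+H_\alpha)^{-s'}\le\int_0^\infty(1+t)^{-s'}dt\lesssim1.$$
Since $s-\vartheta(s-1)=s_0$, Hölder's inequality gives
$$\Big(\sum_\alpha G_\alpha\Big)^s\lesssim\sum_\alpha G_\alpha^{s_0}(1+H_\alpha)^s.\tag{5.9}$$

Fix $\alpha$. Put $U_0=\mathbb R^n$ and $U_D=\{H_{\alpha,D}>1\}$ for $D\ge1$. These sets decrease and are eventually empty. By Lemma 5.2,
$$\operatorname{dens}_\alpha(U_D)\lesssim\min(1,\Lambda2^{-c_2D})\le(\Lambda2^{-c_2D})^{1/2}.$$
By (5.5),
$$H_\alpha\le H_{\alpha,D}+CD^{n+1}+C\sum_{j'<D}2^{2\epsilon j'}.$$
Thus $1+H_\alpha\lesssim_\epsilon2^{2\epsilon D}$ on $U_D\setminus U_{D+1}$. Now (5.3) yields
$$\int G_\alpha^{s_0}(1+H_\alpha)^s\lesssim_\epsilon\sum_{D\ge0}2^{2\epsilon sD}\,\Lambda^{-c_1}(\Lambda2^{-c_2D})^{c_1/2}\,\nu_\alpha.$$

Choose $\epsilon\le1/16$ with $2\epsilon s<c_1c_2/2$. The right side is then $O(\Lambda^{-c_1/2}\nu_\alpha)$. Summing over $\alpha$ in (5.9) proves (5.6).

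This completes the proofs of Proposition 5.1, Proposition 2.1 and (1.2). The sufficiency part of Theorem 1.1 follows from the nesting of Lorentz spaces. ∎

## 6. Necessity

Let $n\ge2$ and assume (1.1). By monotone convergence it extends to nonnegative lower semicontinuous functions.

We use the Knapp example of [7]. For $x\in[1,2]^n$, consider the axis-parallel ellipsoid centred at $x$ given by
$$\sum_i\frac{(y_i-x_i)^2}{x_i}=\sum_ix_i,\qquad\text{equivalently}\qquad2\sum_iy_i=\sum_i\frac{y_i^2}{x_i}.$$
It passes through $0$. Its part in $\{|y|<2^{-j}\}$ lies in
$$O_j=\Big\{y:\ |y|<2^{-j},\ \Big|\sum_iy_i\Big|<4^{-j}\Big\},\qquad|O_j|\sim2^{-j(n+1)}.$$
So the average of $1_{O_j}$ over this one ellipsoid is $\gtrsim2^{-j(n-1)}$, for all $j\ge1$ simultaneously.

**The condition $q_1\le1$.** Let $f=\sum_{j=1}^N2^{j(n-1)}1_{O_j}$. Then $\|f\|_{L^{p_n,q_1}}\lesssim N^{1/q_1}$, while $M_{\rm st}f\gtrsim N$ on $[1,2]^n$. Hence $q_1\le1$.

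**The condition $q_2\ge p_n$.** Let $O'_j$ be the isotropic dilate of $O_j$ with measure $1$, and let $E=\bigcup_{j\le N}O'_j$. Then $\|1_E\|_{L^{p_n,q_1}}\lesssim N^{1/p_n}$.

By dilation invariance, for each $j\le N$ we have $M_{\rm st}1_E\gtrsim2^{-j(n-1)}$ on a set of measure $\gtrsim2^{j(n+1)}$. Thus $\|M_{\rm st}1_E\|_{L^{p_n,q_2}}\gtrsim N^{1/q_2}$, and so $q_2\ge p_n$.

**Failure for $n=2$.** Any estimate (1.1) implies restricted weak type $(3,3)$ on open sets. We disprove this.

Take a Besicovitch set: a compact planar null set that contains, for each $a\in[\frac12,1]$, a segment $\{(t,at+b(a)):1\le t\le4\}$. Its preimage in $\{1\le u\le2\}$ under $(u,v)\mapsto(u^2,v)$ is a compact null set. It contains all the arcs
$$v=au^2+b(a),\qquad1\le u\le2.$$
Given $\eta>0$, let $O$ be an open neighbourhood of this set with $|O|<\eta$.

For small $\rho>0$ use the coordinates $y_1=\rho u$ and $y_1+y_2=\rho^2v$. Let $E=\{y:(u,v)\in O\}$, so that $|E|<\eta\rho^3$.

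For $x\in[1,2]^2$ put $a=\frac1{2x_1}+\frac1{2x_2}\in[\frac12,1]$. In the new coordinates, the ellipse
$$\frac{(y_1-x_1)^2}{x_1}+\frac{(y_2-x_2)^2}{x_2}=x_1+x_2-2b(a)\rho^2$$
has the equation
$$v=b(a)+\frac{u^2}{2x_1}+\frac{(u-\rho v)^2}{2x_2}.$$
Since $b$ is bounded, this curve contains a graph $v=au^2+b(a)+O(\rho)$, $1\le u\le2$, uniformly in $x$. For small $\rho$ the graph lies in $O$.

Hence $M_{\rm st}1_E\gtrsim\rho$ on $[1,2]^2$, with a constant independent of $\eta$. Restricted weak type would give $\rho^3\lesssim\eta\rho^3$, which is false for small $\eta$. This completes the proof of Theorem 1.1. ∎

## References

1. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
2. J. Bourgain, *Estimations de certaines fonctions maximales*, C. R. Acad. Sci. Paris 301 (1985).
3. J. Bourgain, L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).
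4. A. Chang, M. Chen, S. Guo, M. Shen, T. Yang, J. Zahl, *On planar Nikodym-type sets*, arXiv:2609.39217.
5. M. Chen, *Sharp $L^p$ estimates for the strong spherical maximal operator*, arXiv:2609.32421.
6. M. Chen, S. Guo, T. Yang, *A multi-parameter cinematic curvature*, preprint, 2023.
7. J. Hickman, J. Zahl, *Improved $L^p$ bounds for the strong spherical maximal operator*, arXiv:2502.02795.
8. L. Kolasa, T. Wolff, *On some variants of the Kakeya problem*, Pacific J. Math. 190 (1999).
9. J. Lee, S. Lee, S. Oh, *$L^p$ bound on the strong spherical maximal function*, Proc. Amer. Math. Soc. (2025).
10. J. B. Lee, S. Lee, J. Oh, *The strong $\ell^r$ spherical maximal function*, arXiv:2610.04968.
11. M. Pramanik, T. Yang, J. Zahl, *A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\mathbb R^3$*, preprint, 2022.
12. A. Seeger, T. Tao, J. Wright, *Endpoint mapping properties of spherical maximal operators*, arXiv:math/0205153.
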